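# LOCAL GAUSSIAN COMPARISON FOR FUNCTIONS OF ARBITRARY INDEPENDENT RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

Let $Z$ be a function of independent random variables whose one-sided Efron–Stein variance estimate is at most $v$. We prove that the distance between any two upper quantiles of $Z$ is at most the corresponding distance for a normal law of variance $v$, plus a remainder that does not grow as the quantiles move apart. The variables may have arbitrary distributions, the factor $1$ in front of the normal term is best possible, and the remainder has the optimal order. This sharpens the local tail bounds of Devroye and Lugosi [*Ann. Probab.* **36** (2008) 143–159] and removes their restriction to finite alphabets. The main tools are versions of Bobkov's inequality and of the logarithmic Sobolev inequality that involve two functions and hold for every product measure.

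**1. Introduction.** A concentration inequality says how far a high quantile of a random variable can lie from its median; see Ledoux [13] and Boucheron, Lugosi and Massart [6, 7]. A local tail bound says how far two high quantiles can lie from each other. For a random variable $Z$, let
$$Q_\alpha=\inf\{u:\mathbf P\{Z\le u\}\ge\alpha\},\qquad a_k=Q_{1-2^{-k}}.$$
Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, put $\bar\Phi=1-\Phi$, and define $z_\gamma$ by $\bar\Phi(z_\gamma)=\gamma$.

We start from a theorem of Devroye and Lugosi [8]. Let $Z=f(X)$ with $X$ uniform on $\{0,1\}^n$, and suppose that $\sum_i(f(x)-f(x^{(i)}))_+^2\le v_0$, where $x^{(i)}$ is $x$ with its $i$th bit flipped. Then, for $0<\delta<\gamma\le1/2$,
$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt{\frac{(72/5)v_0\gamma}{\delta\log(e^2/(2\gamma))}}.\tag{1.1}$$
In particular, $a_{k+1}-a_k=O(\sqrt{v_0/k})$. The proof combines Talagrand's variance inequality [16] with a truncation argument of Benjamini, Kalai and Schramm [2]. On $\{0,\ldots,r-1\}^n$ the method loses a factor $\sqrt{\log r}$, so continuous variables must first be discretized.

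Later work has treated special classes of functions. Keller and Klein [10] obtained refinements for linear functions and a version for sums of bounded symmetric variables. Klartag and Sodin [11] treated polynomials on the binary hypercube. Like (1.1), these bounds are accurate up to constant factors. Closely related are the isoperimetric inequalities on the hypercube of Talagrand [15], Bobkov [3], Bobkov and Götze [4] and Durcik, Ivanisvili, Roos and Xie [9].

The model for such results is the Gaussian isoperimetric inequality of Borell [5] and Sudakov and Tsirelson [14]. It states that a $\sqrt v$-Lipschitz function of a standard normal vector satisfies $Q_{1-\delta}-Q_{1-\gamma}\le\sqrt v(z_\delta-z_\gamma)$. We show that this inequality holds in every product space, with the same constant, up to a rounding error. If the one-sided Efron–Stein estimate of the variance is at most $v$, and no single variable can change $Z$ by more than $B$, then
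$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt v\,(z_\delta-z_\gamma)+CB$$
for a universal constant $C$. Under the hypothesis of (1.1) we get
$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt{\frac{v_0}2}\,(z_\delta-z_\gamma)+C\min\left\{B,\sqrt{\frac{v_0}{\log(1/\gamma)}}\right\}.\tag{1.2}$$

Section 2 contains the statements, including a companion result for the lower tail, and examples showing their optimality. In Section 3 we prove the functional inequalities that take the place of hypercontractivity. They are applied to the far tail in Section 4 and to the remaining range in Section 5. Section 6 returns to some examples of [8].

**2. Comparison with normal quantiles.** Let $X_1,\ldots,X_n$ be independent random variables with values in arbitrary measurable spaces, and let $Z=f(X)$ for a measurable real function $f$. Let $Z_i'$ be the value of $f$ when $X_i$ is replaced by an independent copy $X_i'$. We write $\mathbf E_i$, $\mathbf P_i$ and $\mathrm{Var}_i$ when integrating over $X_i$ and $X_i'$ only. As in [6], put
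$$V_\pm=\sum_{i=1}^n\mathbf E\big[(Z-Z_i')_\pm^2\mid X\big].$$
Our main assumption is that, for a constant $v>0$,
$$V_+\le v\quad\text{almost surely}.\tag{2.1}$$

Two further parameters enter the remainder. The number $B\in(0,\infty]$ is an upper bound for $|f(x)-f(x')|$ over all $x,x'$ that differ in one coordinate. The number $p\in[0,1/2]$ is either zero, or such that each $X_i$ takes finitely many values, all with probability at least $p$. The choices $B=\infty$ and $p=0$ are always allowed. In the setting of (1.1) we have $v=v_0/2$ and $p=1/2$.

THEOREM 2.1. *There is a universal constant $C$ such that, under (2.1), for all $0<\delta<\gamma\le1/2$,*
$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt v\,(z_\delta-z_\gamma)+C\min\left\{B,\ \sqrt v,\ \sqrt{\frac{v\log(1/p)}{\log(1/\gamma)}}\right\}.$$

The first step of the proof is a bound with explicit constants. It is weaker only when $B$ is small compared with $\sqrt{v/\log(1/\gamma)}$.

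THEOREM 2.2. *Under (2.1), for all $0<\delta<\gamma\le1/2$, with $L=\log(1/\gamma)$,*
$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt v\,(z_\delta-z_\gamma)+\min\left\{B,\ 5\sqrt v,\ 2\sqrt{\frac{v\log(e/p)}L}\right\}+18\sqrt{\frac vL}.$$

For the lower tail, and for functions with $V_-\le v$, we use a weaker condition: there are nonnegative functions $W_i$ of $X$ such that, almost surely,
$$\mathrm{Var}_i(Z)\le\mathbf E_iW_i\quad\text{for all }i,\qquad\sum_{i=1}^nW_i\le v.\tag{2.2}$$
This holds if any one of $V_+$, $V_-$ and $\sum_i\mathrm{Var}_i(Z)$ is at most $v$. It is unchanged when $Z$ is replaced by $-Z$, so the next theorem covers both tails.

THEOREM 2.3. *Under (2.2), $a_{k+1}-a_k\le2B+4\sqrt{v/k}$ for all $k\ge1$. Moreover, for a universal constant $C$ and all $0<\delta<\gamma\le1/2$,*
$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt v\,(z_\delta-z_\gamma)+CB\log\frac{e\gamma}\delta.$$

Theorem 2.1 says that the upper half of the law of $Z$ is uniformly close to a contraction of a normal law.

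COROLLARY 2.1. *Under (2.1), there are a $\sqrt v$-Lipschitz function $\Lambda:\mathbb R\to\mathbb R$ and a coupling of $Z$ with a standard normal variable $N$ such that*
$$|\max(Z,Q_{1/2})-\Lambda(N)|\le C\min(B,\sqrt v)\quad\text{almost surely}.$$

PROOF. Let $R(x)=Q_{\Phi(x_+)}$, so that $R(N)$ is distributed as $\max(Z,Q_{1/2})$. The function $\Lambda(x)=\inf_y\{R(y)+\sqrt v|x-y|\}$ is $\sqrt v$-Lipschitz. Since $R$ is nondecreasing, Theorem 2.1 gives $0\le R-\Lambda\le C\min(B,\sqrt v)$. □

EXAMPLE (*The main term*). Let $S$ be a sum of $n$ fair bits and $Z=2n^{-1/2}\min(S-n/2,\,n^{2/3})$. Then $V_+\le1+o(1)$, $B=2n^{-1/2}$, and $Z$ is asymptotically standard normal. Thus Theorem 2.1 and (1.2) become equalities in the limit, for every pair $\delta<\gamma$.

EXAMPLE (*The remainder*). Let $X_1,\ldots,X_m$ be Bernoulli$(\gamma^{1/m})$ and $Z=\beta X_1\cdots X_m$, where $\beta=\min(B,\sqrt{v/m})$. Then (2.1) holds and $Q_{1-\delta}-Q_{1-\gamma}=\beta$ for every $\delta<\gamma$. Letting $\delta\uparrow\gamma$ shows that the remainder must be at least $\beta$.

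For $0<p\le1/4$, take $m=\lceil\log(1/\gamma)/\log(1/p)\rceil$, so that $p\le\gamma^{1/m}\le1/2$. For $p=0$, take $m=1$. For $p>1/4$, consider the levels $\gamma=2^{-m}$. In each case $\beta$ is at least $2^{-1/2}$ times the minimum in Theorem 2.1. Taking $m=1$, $v=B^2$ and $\gamma\to0$ also shows that the coefficient of $B$ in Theorem 2.2 cannot be lowered.

EXAMPLE (*Poisson tails*). A binomial$(n,v/n)$ variable has $V_-\le v$ and $B=1$. Fix $\delta$, let $n\to\infty$, and then let $v\to\infty$. By the Cornish–Fisher expansion, $Q_{1-\delta}-Q_{1/2}-\sqrt vz_\delta$ is eventually within an absolute constant of $z_\delta^2/6$. Hence the logarithm in Theorem 2.3 is needed, and Theorem 2.1 does not extend to the lower tail.

REMARK (*Constants*). We have not determined the best $C$ in Theorem 2.1, and we do not know whether $CB$ can be replaced by $B$. For a single dyadic step on the binary hypercube, the numerical constant in (1.1) is smaller than the one given by Theorem 2.2.

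**3. Inequalities for a pair of functions.** Let $I=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. Recall that $II''=-1$, $I(\bar\Phi(x))=\varphi(x)$ and $I'(\bar\Phi(x))=x$. Let $\mathrm{Ent}(g)=\mathbf E[g\log g]-\mathbf Eg\log\mathbf Eg$, and define $\mathrm{Ent}_i$ likewise. For bounded functions $g$ and $h\ge0$ of $X$, put
$$\mathcal R_i(g,h)=\mathbf E_i\int_0^1\frac{(1-s)(g-\mathbf E_ig)^2}{sh+(1-s)\mathbf E_ih}\,ds,$$
with $0/0=0$. Then $\mathcal R_i(g,1)=\frac12\mathrm{Var}_i(g)$, and Taylor's formula gives $\mathcal R_i(h,h)=\mathrm{Ent}_i(h)$.

LEMMA 3.1. *Let $g,h,G,H$ be bounded nonnegative functions of $X$ with $g\le1$, and let $\kappa>0$. Then*
$$2\kappa I(\mathbf Eg)\le\kappa^2\mathbf Eh+\mathbf E\frac{I(g)^2}h+2\sum_{i=1}^n\mathbf E\mathcal R_i(g,h),\tag{3.1}$$
$$\mathrm{Ent}(G+2H)\le4\,\mathrm{Ent}(H)+\sum_{i=1}^n\mathbf E\mathcal R_i(G,G+H).\tag{3.2}$$

Inequality (3.1) is modeled on Bobkov's inequality [3], of which Barthe and Maurey [1] gave a martingale proof. Tensorization by joint convexity goes back to Latała and Oleszkiewicz [12]. The second function, $h$ or $H$, will keep the denominator large wherever the first function varies. This is what removes the dependence on the smallest atom.

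PROOF. Let $\Psi$ be a smooth function on an open convex subset of $\mathbb R^2$, and let $\ell$ be a linear function that is positive there. Suppose that the Hessian form of $\Psi$ in the direction $(\xi,\zeta)$ is at most $\xi^2/\ell$. If $Y=(g,h)$ takes values in a compact subset of the domain, we claim that
$$\mathbf E\Psi(Y)-\Psi(\mathbf EY)\le\sum_i\mathbf E\mathcal R_i(g,\ell(Y)).\tag{3.3}$$
Indeed, let $Y_i=(g_i,h_i)=\mathbf E[Y\mid X_1,\ldots,X_i]$. The linear term in Taylor's formula has mean zero, so
$$\mathbf E\Psi(Y_i)-\mathbf E\Psi(Y_{i-1})\le\mathbf E\int_0^1\frac{(1-s)(g_i-g_{i-1})^2}{s\ell(Y_i)+(1-s)\ell(Y_{i-1})}\,ds.$$
By independence, $Y_{i-1}=\mathbf E[\mathbf E_iY\mid X_1,\ldots,X_i]$. Jensen's inequality for the convex function $x^2/y$ therefore bounds the right side by $\mathbf E\mathcal R_i(g,\ell(Y))$. Summing gives (3.3).

For $\Psi(x,y)=-I(x)^2/(2y)$, the Hessian form is
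$$\frac{\xi^2}y-\frac1y\Big(I'(x)\xi-\frac{I(x)\zeta}y\Big)^2\le\frac{\xi^2}y.$$
Together with $2\kappa I(\mathbf Eg)\le\kappa^2\mathbf Eh+I(\mathbf Eg)^2/\mathbf Eh$, this gives (3.1). For $\Psi(x,y)=(x+2y)\log(x+2y)-4y\log y$, the Hessian form is
$$\frac{(\xi+2\zeta)^2}{x+2y}-\frac{4\zeta^2}y\le\frac{\xi^2}{x+y}$$
by the Cauchy–Schwarz inequality, which gives (3.2).

To allow boundary values, use the pairs $(\varepsilon+(1-2\varepsilon)g,\,h+\varepsilon')$ and $(G+\varepsilon,H+\varepsilon)$, and let $\varepsilon\to0$ and then $\varepsilon'\to0$. □

We also need a sharp form of the symmetrized entropy inequality used in [6]. It involves the function
$$\Theta(x)=e^{-x}-1+x\le\min(x^2/2,\,x),\qquad x\ge0,$$
which also appears in Wu's inequality for Poisson processes [17].

LEMMA 3.2. *If $F,F'$ are independent and identically distributed, with values in a compact subset of $(0,\infty)$, then*
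$$\mathrm{Ent}(F)\le\mathbf E\big[F\,\Theta\big((\log F-\log F')_+\big)\big].$$

PROOF. Let $A(c)=\mathbf E(F-c)_+$, $D(c)=\mathbf E(c-F)_+$ and $P(c)=\mathbf P\{F\le c\}$. By Taylor's formula for $x\log x$, the two sides equal
$$\int_0^\infty\min(A,D)\,\frac{dc}c\qquad\text{and}\qquad\int_0^\infty AP\,\frac{dc}c.$$
Without the weight $1/c$, both integrals equal $\frac12\mathrm{Var}(F)$. Hence $N(c)=\int_0^c(AP-\min(A,D))$ has compact support in $(0,\infty)$.

For $c\le\mathbf EF$ we have $D\le A$. Since $A'=P-1$ and $D'=P$ almost everywhere, $N=AD-D^2/2\ge0$ in this range. For $c\ge\mathbf EF$ we have $N'=A(P-1)\le0$, so again $N\ge0$. Thus $\int N'(c)\,dc/c=\int N(c)\,dc/c^2\ge0$. □

**4. The far tail.** In this section and the next we scale $Z$ so that $v=1$, and write
$$T(u)=\mathbf P\{Z>u\},\qquad z(u)=z_{T(u)}.$$
Call a pair $a<b$ *admissible* if $0<T(b)\le T(a)\le1/2$. To prove a bound $Q_{1-\delta}-Q_{1-\gamma}\le z_\delta-z_\gamma+r(\gamma)$ with $r$ nonnegative and nondecreasing, it suffices to show that admissible pairs satisfy
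$$b-a\le z(b)-z(a)+r(T(a)).\tag{4.1}$$
Indeed, take $a=Q_{1-\gamma}$ and let $b\uparrow Q_{1-\delta}$, noting that $T(a)\le\gamma$ and $T(b)>\delta$.

We use the standard estimates
$$\frac{\varphi(x)}{1+x}\le\bar\Phi(x)\le\min\Big\{\frac{2\varphi(x)}{1+x},\ \frac{e^{-x^2/2}}2\Big\},\qquad x\ge0,\tag{4.2}$$
and their consequence
$$\sqrt{\log(1/\gamma)}\le1+z_\gamma\le2\sqrt{\log(1/\gamma)},\qquad\gamma\le1/2.\tag{4.3}$$

The proof below is Herbst's argument (see [13]) for a variable truncated at both ends. It is started from the entropy bound for functions of small support, which is also used in [11].

PROOF OF THEOREM 2.2. Fix an admissible pair and put
$$\gamma=T(a),\quad\delta=T(b),\quad z=z_\gamma,\quad\zeta=z_\delta,\quad\lambda=\sqrt{\log(1/\gamma)}.$$
Let $\eta=\min\{B,\,5,\,2\sqrt{\log(e/p)}/\lambda\}$ and $w=b-a-\eta-4/\lambda$. It is enough to derive a contradiction from
$$w\ge\zeta-z+14/\lambda.\tag{4.4}$$
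For $t\ge\lambda$ define
$$U=\min\{(Z-a-\eta)_+,\,w\},\qquad F=e^{tU},\qquad G=F-1,\qquad H=\mathbf 1_{Z>a}.$$
Put $S=G+2H=(F+1)H$ and $M(t)=\mathbf ES$.

*Step 1: one coordinate.* With $q=\mathbf P_i\{Z\le a\}$ and $\bar G=\mathbf E_iG$, we claim that
$$\mathcal R_i(G,G+H)\le\mathrm{Ent}_i(F)+\tfrac14\lambda^2\eta^2q\bar G.\tag{4.5}$$
We may assume $\bar G>0$, so that $\mathbf P_i\{Z>a+\eta\}>0$. Let $G_s=sG+(1-s)\bar G$, and define $H_s$ similarly. Then
$$\mathcal R_i(G,G+H)-\mathrm{Ent}_i(F)=\mathbf E_i\int_0^1\frac{(1-s)(G-\bar G)^2(1-H_s)}{(G_s+H_s)(G_s+1)}\,ds.$$
On $\{H=0\}$ we have $G=0$ and the integrand is at most $\bar G$. This event thus contributes at most $q\bar G$. On $\{H=1\}$ we have $1-H_s\le q$. There are three cases.

- If $\eta=B$, then $q=0$ and the difference vanishes.
- If $\lambda^2\eta^2/4=\log(e/p)$, bound the denominator below by $G_s$. Since $G\le\bar G/p$, the event $\{H=1\}$ contributes at most $q\,\mathrm{Ent}_i(G)\le q\bar G\log(1/p)$.
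- If $\eta=5$, then (2.1) gives $q\le1/25$, so $G_s+H_s\ge(G_s+1)/2$ on $\{H=1\}$. By Taylor's formula this event contributes at most $2q\{\log(1+\bar G)-\mathbf E_i\log(1+G)\}\le2q\bar G$. Finally, $3\le25\lambda^2/4$.

This proves (4.5).

*Step 2: an entropy inequality.* Let $U_i'$ be defined from $Z_i'$ as $U$ is from $Z$. By (4.5) and Lemma 3.2,
$$\mathcal R_i(G,G+H)\le\mathbf E_i[F\mathbf 1_{U>0}\,\xi_i],\qquad\xi_i=\Theta\big(t(U-U_i')_+\big)+\tfrac14t^2\eta^2\mathbf 1_{Z_i'\le a}.$$
On $\{U>0\}$, put $d=(Z-Z_i')_+$ and $d_0=d-\eta\mathbf 1_{Z_i'\le a}$. Then
$$(U-U_i')_+\le d_0,\qquad d_0^2+\eta^2\mathbf 1_{Z_i'\le a}\le d^2,$$
so $\xi_i\le t^2d^2/2$. If $Z>b$, then either $U_i'=U$ or $d_0\ge4/\lambda\ge4/t$. In that case $\Theta(x)\le x$ gives the better bound $\xi_i\le t^2d^2/4$. Since $\mathrm{Ent}(H)=\gamma\lambda^2$, (3.2) and (2.1) yield
$$\mathrm{Ent}(S)\le4\gamma\lambda^2+\frac{t^2}2M(t)-\frac{t^2}4\delta e^{tw}.\tag{4.6}$$

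*Step 3: integration.* As $S$ vanishes outside an event of probability $\gamma$, Jensen's inequality gives $\mathrm{Ent}(S)\ge\lambda^2M(t)$. Thus (4.6) at $t=\lambda$ shows that $M(\lambda)\le8\gamma$. Let
$$y(t)=\frac{\log M(t)}t-\frac t2+z.$$
By (4.2), $e^{\lambda y(\lambda)}\le8\gamma e^{z^2/2}\le4$, so $y(\lambda)\le2/\lambda$. Also $\mathbf E[S\log S]\ge tM'(t)$, so (4.6) implies
$$y'(t)\le\frac{4\gamma-\delta e^{tw}/4}{M(t)},\qquad t\ge\lambda.\tag{4.7}$$
Wherever $y(t)\ge0$, it follows from (4.2) and (4.3) that
$$y'(t)\le4\gamma e^{tz-t^2/2}\le\frac8\lambda\varphi(t-z).$$
Hence $y(t)\le10/\lambda$ for all $t\ge\lambda$. By (4.4), $x(t)=w+z-\zeta-y(t)$ is therefore at least $4/\lambda$.

Now let $t\ge\tau$, where $\tau=1+\zeta\ge\lambda$. Since
$$\log(\gamma/\delta)=\int_z^\zeta\varphi/\bar\Phi\le\tau(\zeta-z),$$
(4.4) gives $\delta e^{tw}\ge e^{14}\gamma\ge32\gamma$. So (4.7) and (4.2) imply
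$$x'(t)\ge\frac{\delta e^{tw}}{8M(t)}=\frac\delta8e^{tx(t)+t\zeta-t^2/2}\ge\frac{\varphi(t-\zeta)}{8\tau}e^{\tau x(t)}.$$
Integrating $-(e^{-\tau x})'\ge\varphi(t-\zeta)/8$ over $[\tau,\infty)$, we obtain
$$0.019<\bar\Phi(1)/8\le e^{-\tau x(\tau)}\le e^{-4}<0.019,$$
a contradiction. □

**5. Functions with small increments.** It remains to remove the term $18\sqrt{v/L}$ when it is much larger than $B$. Recall that $v=1$.

PROPOSITION 5.1. *There are universal constants $K,\varepsilon>0$ with the following property. Let $a<b$ be admissible, with $(2+z(b))KB\le\varepsilon$. Assume either*

(i) *condition (2.1), or*

(ii) *condition (2.2) together with $T(b)\ge T(a)/2$.*

*Then $b-a\le z(b)-z(a)+KB$.*

PROOF. We take $K\ge6$ and $\varepsilon\le1/10$, to be fixed at the end. The constants $C,C_1,C_2$ and those implied by $O(\cdot)$ do not depend on $K$ or $\varepsilon$. In case (i), let $W_i=\mathbf E[(Z-Z_i')_+^2\mid X]$. Put $D=KB$ and suppose that the conclusion fails.

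*Step 1: reduction to a nearly normal tail.* Let $\Delta(u)=u-z(u)$. By adding a constant to $Z$, $a$ and $b$, we may assume that $\Delta(a)=0$, so $\Delta(b)>D$. The function $\Delta$ is right-continuous, and $\Delta(u')\le\Delta(u)+u'-u$ for $u<u'$. Replace $a$ by the last point of $[a,b]$ where $\Delta\le0$, and then $b$ by the first later point where $\Delta\ge D$. The hypotheses are preserved, and now
$$\Delta(a)=0,\qquad\Delta(b)=D,\qquad0\le\Delta\le D\ \text{ on }[a,b].$$
Moreover, $a\ge0$, $b-a\ge D$ and $(1+b)D\le\varepsilon$.

For $u\in[a,b]$ put
$$\rho(u)=\frac{T(u)-\bar\Phi(u)}{\varphi(u)}=\int_0^{\Delta(u)}e^{ux-x^2/2}\,dx.$$
Then $0=\rho(a)\le\rho(u)\le\rho(b)$, $D\le\rho(b)\le2D$ and $1+u\rho(u)\le2$. Consider the measure $\mu(A)=\mathbf E[\mathbf 1_{Z\in A}/\varphi(Z)]$. For $a\le u_1<u_2\le b$, integration by parts gives
$$\mu((u_1,u_2])=\int_{u_1}^{u_2}(1+u\rho(u))\,du+\rho(u_1)-\rho(u_2).$$
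Write $\mu_0=\mu((a,b])$, $\ell=\int_a^b(1+u\rho(u))\,du$ and $\partial=(a,a+3B]\cup(b-3B,b]$. Then
$$\mu_0\le\ell-D,\qquad\mu(\partial)\le12B.\tag{5.1}$$

*Step 2: test functions.* Let $J=(a+B,b-B)$, $\kappa=(1-B)^{-1/2}$ and $\sigma^2=\kappa^2-1\in[B,2B]$. For $t\in\mathbb R$ put
$$q_t(u)=\frac{e^{-(u-t)^2/(2B)}}{\sqrt{2\pi B}},\qquad k_t=\frac{q_t}\varphi,\qquad g_t(u)=\int_{J\cap(-\infty,u)}k_t,\qquad h_t=k_t\mathbf 1_{(a,b]}.$$
Completing the square shows that $k_t$ equals $c_t=\kappa/\varphi(\kappa t)$ times the normal density with mean $\kappa^2t$ and variance $\sigma^2$.

The function $\mathcal I(x,y)=(x+y)I(x/(x+y))$ is nonnegative, concave and homogeneous on $[0,\infty)^2$, hence nondecreasing in each variable. Consequently, for $u\in J$,
$$\mathcal I\big(g_t(u),\,g_t(\infty)-g_t(u)\big)\le\mathcal I\Big(\int_{-\infty}^uk_t,\int_u^\infty k_t\Big)=\sigma k_t(u).$$
For $u\notin J$ the left side vanishes. Apply (3.1) to $g_t(Z)/g_t(\infty)$ and $h_t(Z)/g_t(\infty)$, multiply by $g_t(\infty)$, and integrate over $t$. Since $\int k_t(u)\,dt=1/\varphi(u)$, we obtain
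$$2\kappa\int P_t\,dt\le(2\kappa^2-1)\mu_0+\sum_i\mathbf E\mathcal S_i,\tag{5.2}$$
where
$$P_t=\mathcal I\Big(\int_Jk_tT,\ \int_Jk_t(1-T)\Big),\qquad\mathcal S_i=2\int\mathcal R_i(g_t(Z),h_t(Z))\,dt.$$

*Step 3: the right side of (5.2).* We show that
$$\sum_i\mathbf E\mathcal S_i\le\mu_0+CB.\tag{5.3}$$
Fix all coordinates except the $i$th. The values of $Z$ then lie in a closed interval $R$ of length at most $B$. If $R$ misses $J$, then $\mathcal S_i=0$. Otherwise $R\subset(a,b)$, and we put
$$m=\mathbf E_iZ,\qquad Y=Z-m,\qquad\nu=\mathbf E_iY^2,\qquad\vartheta=\mathbf E_i(Z-Z_i')_+^3.$$
Note that $0\le m\le b$ and, by Jensen's inequality, $\mathbf E_i|Y|^3\le2\vartheta\le2B\nu$.

We have $k_t(m+y)=k_t(m)\chi(y)$, where
$$\chi(y)=e^{\theta y-y^2/(2\sigma^2)},\qquad\theta=m+(t-m)/B.$$
Put $\Gamma=e^{1+B|\theta|}$ and $\beta=|\theta|+B^{-1/2}$. On $[-B,B]$,
$$\Gamma^{-1}\le\chi\le\Gamma,\qquad|\chi'|\le\Gamma\beta,\qquad|\chi''|\le\Gamma\beta^2.$$
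Under the probability measure $q_t(m)\,dt$, the variable $\theta$ is distributed as $m+N/\sqrt B$ with $N$ standard normal, and $\Gamma\le e^{2+|N|}$. So, for each fixed $j$, the means of $\theta$, $\Gamma^j$ and $\Gamma^j\beta^2$ are $m$, $O(1)$ and $O(m^2+1/B)$, respectively. We shall also use
$$\varphi(m)/\varphi(Z)\ge1+mY\ge1-bB\ge1/2.\tag{5.4}$$

Suppose first that $R\not\subset J$. Then $R\subset\partial$. Since $g_t$ is $\Gamma k_t(m)$-Lipschitz on $R$, we have $2\mathcal R_i\le\Gamma^3k_t(m)\nu$. Therefore
$$\mathcal S_i\le C\nu/\varphi(m)\le2C\,\mathbf E_i[W_i\mathbf 1_{Z\in\partial}/\varphi(Z)].$$
By (5.1), these terms contribute $O(B)$ in total to (5.3).

Suppose now that $R\subset J$. Let $Y_*=|Y|+(\mathbf E_iY^4)^{1/4}$, so that $\beta Y_*\le2\Gamma$. Taylor's formula gives
$$\frac{g_t(Z)-\mathbf E_ig_t(Z)}{k_t(m)}=Y+\frac\theta2(Y^2-\nu)+O(\Gamma\beta^2Y_*^3),$$
$$\frac{k_t(m)}{sh_t(Z)+(1-s)\mathbf E_ih_t(Z)}=1-s\theta Y+O(\Gamma^3\beta^2Y_*^2).$$
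Multiply the square of the first expression by the second, take $\mathbf E_i$, and integrate against $2(1-s)\,ds$. For a universal $j$, this gives
$$2\mathcal R_i=k_t(m)\big\{\nu+\tfrac23\theta\,\mathbf E_iY^3+O(\Gamma^j\beta^2\mathbf E_iY^4)\big\}.$$
Integrating over $t$ and using $\mathbf E_iY^4\le2B\vartheta$, we get
$$\varphi(m)\mathcal S_i\le\nu+\tfrac23m\,\mathbf E_iY^3+C_1(1+Bm^2)\vartheta.\tag{5.5}$$

In case (i), symmetry between $Z$ and $Z_i'$ gives $\mathbf E_i[Y(Z-Z_i')_+^2]=(\vartheta+\mathbf E_iY^3)/2$. Thus, by (5.4),
$$\varphi(m)\,\mathbf E_i[W_i/\varphi(Z)]\ge\nu+\tfrac12m(\vartheta+\mathbf E_iY^3).$$
Subtract this from (5.5), and use $\mathbf E_iY^3\le2\vartheta$ and $Bm\le\varepsilon$. If $C_1\varepsilon\le1/12$, then
$$\mathcal S_i-\mathbf E_i\frac{W_i}{\varphi(Z)}\le\frac{(C_1-m/12)\vartheta}{\varphi(m)}\le\frac{C_1B\nu}{\varphi(12C_1)}.$$
Since $\sum_iW_i\le1$ and $\sum_i\mathbf E\,\mathrm{Var}_i(Z)\le1$, this proves (5.3).

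In case (ii), (5.4) and (5.5) give
$$\mathcal S_i\le(1+C(1+b)B)\,\mathbf E_i[W_i/\varphi(Z)].$$
By (4.2),
$$\log2\ge\int_{z(a)}^{z(b)}\varphi/\bar\Phi\ge\tfrac14(b-D-a)(1+b-D).$$
Hence $(1+b)\mu_0\le2(1+b)(b-a)\le6$, and (5.3) follows again.

*Step 4: the left side of (5.2).* We show that
$$\int P_t\,dt\ge\kappa\ell-C(B+\varepsilon D).\tag{5.6}$$
For $u\in J$,
$$\frac{I(T(u))}{\varphi(u)}=1+\int_0^{\Delta(u)}(u-x)e^{ux-x^2/2}\,dx\ge1+u\rho(u)-2D^2.$$
So, by concavity of $I$, for every $t$,
$$P_t\ge\int_Jq_t(u)\big(1+u\rho(u)-2D^2\big)\,du.\tag{5.7}$$

Away from the endpoints we need to gain a factor $\kappa$. Let $t$ belong to $J_0=[a+1,b-1]$, which may be empty. Let $\widetilde T$ equal $T$ on $J$ and $\bar\Phi$ elsewhere. Since $\int k_t(u)\bar\Phi(u-x)\,du=c_t\bar\Phi(\kappa t-x/\kappa)$, we have
$$\pi_t:=\frac1{c_t}\int k_t\widetilde T=\bar\Phi(\kappa t)+\frac1{c_t}\int_Jq_t\rho\le\bar\Phi(\kappa t-D)\le\frac12.$$
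Between $\bar\Phi(\kappa t)$ and $\pi_t$ we have $I'\ge\kappa t-D$. Therefore
$$\mathcal I\Big(\int k_t\widetilde T,\int k_t(1-\widetilde T)\Big)=c_tI(\pi_t)\ge\kappa+(\kappa t-D)\int_Jq_t\rho.\tag{5.8}$$

We next restrict the two integrals on the left to $J$. Both $t$ and $\kappa^2t$ are at distance at least $1/2$ from $J^c$. Also, $\bar\Phi(u)/\varphi(u)\le\sqrt{2\pi}\,e^{(u-t)^2/2}$ for all $u$, because $t\ge0$. It follows that
$$\int_{J^c}k_t\widetilde T\le2\sqrt{2\pi}\,\kappa\,\bar\Phi\Big(\frac1{2\sigma}\Big),\qquad\int_{J^c}k_t(1-\widetilde T)\le2c_t\bar\Phi\Big(\frac1{2\sigma}\Big).$$
The integrals over all of $\mathbb R$ are at least $\kappa/(1+\kappa t)\ge B$ and $c_t/2$, respectively. Since $\bar\Phi(1/(2\sigma))=O(B^3)$, each loses only a fraction $O(B^2)$. The right side of (5.8) is $O(1)$, so monotonicity and homogeneity of $\mathcal I$ give
$$P_t\ge\kappa\int_Jq_t(u)(1+t\rho(u))\,du-CD^2,\qquad t\in J_0.\tag{5.9}$$

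Integrate (5.9) over $J_0$ and (5.7) over its complement. As $\kappa-1\le B$, we find
$$\begin{aligned}\int P_t\,dt\ge{}&\kappa\int_J(1+u\rho(u))\,du-2B\int_{J_0^c}\int_Jq_t(u)\,du\,dt\\&+\kappa\int_J\rho(u)\int_{J_0}(t-u)q_t(u)\,dt\,du-CD^2(b-a).\end{aligned}$$
The first term is at least $\kappa(\ell-4B)$. The double integral in the second term is at most $2+2\sqrt B$. If $J_0$ is nonempty, the inner integral in the third term equals $B(q_{a+1}(u)-q_{b-1}(u))$, so that term is at least $-2\kappa BD$. Finally, $D^2(b-a)\le\varepsilon D$. This proves (5.6).

*Step 5: conclusion.* By (5.1)–(5.3), $\int P_t\,dt\le\kappa(\ell-D)+CB$. Comparison with (5.6) gives $D\le C_2(B+\varepsilon D)$. This is impossible once $\varepsilon\le1/(2C_2)$ and $K>2C_2$. □

PROOF OF THEOREM 2.1. The bounds with the second and third terms of the minimum follow from Theorem 2.2, because $\gamma,p\le1/2$. For the first term, we prove (4.1) with $r=CB$.

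Let $z_*=\varepsilon/(KB)-2$. If $z(b)\le z_*$, use Proposition 5.1. Otherwise let $c=\inf\{u\ge a:z(u)>z_*\}$, so that $c\le b$ and $z(c)\ge z_*$. We have
$$c-a\le z(c)-z(a)+KB.$$
This is trivial if $c=a$, and otherwise follows by applying the proposition to $a<u$ and letting $u\uparrow c$. The estimate of Section 4 for the pair $c,b$, together with (4.3), gives
$$b-c\le z(b)-z(c)+B+\frac{72}{2+z(c)}\le z(b)-z(c)+\Big(1+\frac{72K}\varepsilon\Big)B.$$
Adding the two inequalities completes the proof. □

PROOF OF THEOREM 2.3. Let $a<b$ be admissible with $T(b)\ge T(a)/2$. We first show that
$$b-a\le2B+\frac{4\sqrt{\log2}}{1+z(b)}.\tag{5.10}$$
We may assume that $w=b-a-2B>0$. Take
$$g=\min\{1,(Z-a-B)_+/w\},\qquad h=\mathbf 1_{a<Z\le b}.$$
If $g$ is not constant as a function of $X_i$, then $h=1$ for all values of $X_i$. Hence $2\mathcal R_i(g,h)\le\mathbf E_i[W_ih]/w^2$. Also, $I(g)^2/h\le h/(2\pi)$ and $\mathbf Eh\le T(b)\le\mathbf Eg\le1/2$. So (3.1) yields
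$$2\kappa\varphi(z(b))\le T(b)\Big(\kappa^2+\frac1{2\pi}+\frac1{w^2}\Big).$$
Choose $\kappa=(1+z(b))/2$ and use (4.2). Then
$$\frac1{w^2}\ge\Big(\frac14-\frac1{2\pi}\Big)(1+z(b))^2\ge\frac{(1+z(b))^2}{16\log2},$$
which is (5.10). Taking $a=a_k$ and $b\uparrow a_{k+1}$, and using (4.3), proves the first assertion.

For the same pairs $a<b$, we have $b-a\le z(b)-z(a)+CB$. This follows from Proposition 5.1 if $(2+z(b))KB\le\varepsilon$, and from (5.10) otherwise. Thus the second assertion holds when $\delta\ge\gamma/2$. The general case follows by adding $\lceil\log_2(\gamma/\delta)\rceil$ such inequalities. □

**6. Configuration functions and two optimization problems.** A bound on $V_+$ in terms of $Z$ is handled by truncation. The following corollary sharpens Theorem 3.1 of [8] and extends it to all product measures.

COROLLARY 6.1. *Suppose that $B<\infty$ and $V_+\le\psi(Z)$, where $\psi$ is nonnegative and nondecreasing. Then, for all $0<\delta<\gamma\le1/2$,*
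$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt{\psi(Q_{1-\delta}+B)}\,(z_\delta-z_\gamma)+CB.$$

PROOF. Replace $Z$ by $\min(Z,Q_{1-\delta})$. This leaves both quantiles unchanged and does not increase $V_+$. The new $V_+$ vanishes where $Z>Q_{1-\delta}+B$, so it is at most $\psi(Q_{1-\delta}+B)$. Apply Theorem 2.1. □

EXAMPLE (*Increasing subsequences*). Let $Z$ be the length of the longest increasing subsequence of independent real random variables with arbitrary distributions. This includes the case of a uniform random permutation. Here $B=1$. Only the entries of a fixed longest subsequence can decrease $Z$ when resampled, so $V_+\le Z$. Therefore
$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt{Q_{1-\delta}+1}\,(z_\delta-z_\gamma)+C.$$
The same bound holds for every configuration function.

EXAMPLE (*Spanning trees and assignments*). Give the edges of $K_m$ or $K_{m,m}$ independent nonnegative weights, truncated at $c\log m/m$ as in [8]. Let $Z$ be the minimum weight of a spanning tree or of a perfect matching, respectively. Then $B=c\log m/m$. Only the edges of a fixed optimal solution can increase $Z$ when resampled, so $V_-\le mB^2$. Theorem 2.3 gives
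$$a_{k+1}-a_k\le\frac{2c\log m}m+\frac{4c\log m}{\sqrt{mk}}.$$
No discretization is needed, and the second term is smaller by a factor of order $\sqrt{\log m}$ than the corresponding term in Section 5 of [8].
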